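\documentclass[a4paper,11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\V}{\mathcal V}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathsf E}
\newcommand{\tr}{\mathsf t}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\re}{Re}

\title[The Calder\'on problem without antilocality]{The Calder\'on problem for nonlocal parabolic operators without antilocality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

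\begin{abstract}
We study the Calder\'on problem for nonlocal parabolic operators with general jump kernels, for which the unique continuation and Runge approximation properties of the fractional theory can fail. We prove three uniqueness theorems, none of which requires the kernel to be smooth. First, for isotropic kernels with a finite horizon, the Dirichlet-to-Neumann map on an arbitrarily thin tube determines a bounded time-dependent potential, and in fact any bounded perturbation of shorter range. Second, for every L\'evy operator whose jumps are not confined to a line, the exterior Dirichlet-to-Neumann map determines a bounded time-dependent potential. Third, in the stationary case, a known nonlocal term of arbitrarily short range and small size suffices to determine a bounded measurable anisotropic conductivity and a potential, with no gauge. The entanglement principle is replaced by continuation principles based on Titchmarsh's convolution theorem.
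\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Calder\'on problem for a nonlocal equation asks for the coefficients inside a bounded domain when measurements are possible only outside it. Its theory began with Ghosh, Salo and Uhlmann \cite{GSU20}, who recovered a bounded potential in the fractional Schr\"odinger equation. Their proof rests on the \emph{antilocality}, or \emph{unique continuation property} (UCP),
\begin{equation}\label{UCP}
u=Pu=0\ \text{ in a nonempty open set}\quad\Longrightarrow\quad u\equiv0
\end{equation}
of $P=(-\Delta)^s$. The dual form of \eqref{UCP} is the \emph{Runge approximation property}: restrictions of solutions are dense in $L^2$ of the domain.

Much of the later progress has come from extending \eqref{UCP}. The \emph{entanglement principle} does so for sums of fractional powers. It was proved on closed manifolds in \cite{FKU24}, on $\R^n$ in \cite{FL24,LL26}, and for powers of the heat operator by Lai, Lin and Yan \cite{LLY25}. On closed manifolds, the metric and the potential can now be recovered together \cite{FKU26}. For other stable kernels, see \cite{CGFR22,Lin26}.

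Property \eqref{UCP} depends on the precise form of the kernel, and there are L\'evy operators for which it is false \cite{BeS26}. In particular, it is false whenever the kernel has a \emph{finite horizon}, so that points farther apart than some $\delta$ do not interact. Such kernels are the standard ones in peridynamics and nonlocal diffusion \cite{Sil00,DGLZ12}. Runge approximation fails for them too, as soon as the domain contains a ball of radius larger than $\delta$. Indeed, all solutions are annihilated by $(P+V)^{\tr}\varphi$ when the test function $\varphi$ is supported near the center of that ball.

The purpose of this article is to show that uniqueness in the inverse problem survives the loss of both properties.

\subsection{Mathematical formulations and main results}

Let $\Omega\subset\R^n$ be a bounded connected Lipschitz domain, let $\Omega_e=\R^n\setminus\overline\Omega$, and let $0<T\le\infty$. We write $U_T=U\times(-T,T)$ for $U\subset\R^n$. Two families of operators are considered.

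For the first family, let $g$ be a smooth uniformly elliptic metric on $\R^n$, with distance $d$, and put $C_r=\cos(r\sqrt{-\Delta_g})$. An \emph{isotropic master operator} is given by
\begin{equation}\label{master}
Pu=a\p_tu-c\Delta_gu+\int_{[0,\infty)^2}\big(u(\cdot,t)-C_ru(\cdot,t-\tau)\big)\,\nu(dr,d\tau).
\end{equation}
Here $a,c\ge0$, and $\nu\ge0$ is any measure with $\int\min(1,r^2+\tau)\,d\nu<\infty$. The \emph{horizon} of $P$ is
\[
\delta=\sup\{r:\ (r,\tau)\in\supp\nu\}.
\]
The operator $(\p_t-\Delta_g)^s$, $0<s<1$, corresponds to $a=c=0$ and
\[
\nu=\frac{s}{\Gamma(1-s)}\frac{e^{-r^2/4\tau}}{\sqrt{\pi\tau}}\,\frac{dr\,d\tau}{\tau^{1+s}}.
\]
For the Euclidean metric, the family contains every master operator (cf.\ \cite{CS14}) of the form
\[
\int_0^\infty\!\!\int_{\R^n}\big(u(x,t)-u(x-y,t-\tau)\big)K(|y|,\tau)\,dy\,d\tau ;
\]
one takes for $\nu$ the image of $K\,dy\,d\tau$ under $(y,\tau)\mapsto(|y_1|,\tau)$. Similarly, it contains $\p_t$ plus any nonlocal diffusion operator with a radial kernel.

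The second family consists of the \emph{L\'evy operators with memory}
\begin{equation}\label{levy}
Pu=a\p_tu+\int_0^\infty\big(u(\cdot,t)-u(\cdot,t-\tau)\big)\,\mu(d\tau)+\psi(D)u,
\end{equation}
where
\[
\psi(\xi)=A_0\xi\cdot\xi+ib\cdot\xi+\int_{\R^n\setminus\{0\}}\big(1-e^{-iy\cdot\xi}-i1_{|y|<1}\,y\cdot\xi\big)\,\Pi(dy).
\]
Here $a\ge0$, $b\in\R^n$, and the matrix $A_0$ is positive semidefinite. The measures $\mu,\Pi\ge0$ satisfy $\int\min(1,\tau)\,d\mu<\infty$ and $\int\min(1,|y|^2)\,d\Pi<\infty$. Thus $-\psi(D)$ is the generator of an arbitrary L\'evy process.

In the case \eqref{master}, let $\mu$ denote the $\tau$-marginal of $\nu$ on $\{\tau>0\}$. For both families, set
\[
\Phi(z)=az+\int_0^\infty(1-e^{-z\tau})\,\mu(d\tau),\qquad \re z>0 .
\]
The next assumption says that $P$ is an evolution operator. It is in force except in Theorem~\ref{thm:stat} and its proof.

\begin{assumption}\label{ass1}
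$\Phi(\lambda)\to\infty$ as $\lambda\to+\infty$. Equivalently, $a>0$ or $\mu$ has infinite mass.
\end{assumption}

A \emph{perturbation} is a bounded, weakly measurable family $\V=(\V(t))_{|t|<T}$ of operators on $L^2(\Omega)$. It has \emph{range at most} $\rho$ if $1_U\V1_{U'}=0$ whenever $d(U,U')>\rho$. A potential $V\in L^\infty(\Omega_T)$ has range $0$. An integral operator whose bounded kernel $k(x,y,t)$ vanishes for $d(x,y)>\rho$ has range at most $\rho$.

For $f\in C_c^\infty((\Omega_e)_T)$, let $u_f$ be the solution, constructed in Section~\ref{sec:prel}, of
\begin{equation}\label{ext}
\begin{cases}
(P+\V)u=0&\text{in }\Omega_T,\\
u=f&\text{in }(\Omega_e)_T,\\
u=0&\text{at all times preceding the support of }f.
\end{cases}
\end{equation}
No eigenvalue condition is needed. The \emph{Dirichlet-to-Neumann} (DN) map is
\[
\Lambda_\V f=Pu_f|_{(\Omega_e)_T}.
\]

\subsubsection{Previous work on nonlocal parabolic inverse problems}

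For $P=(\p_t-\Delta_g)^s$, a bounded time-dependent potential is determined by the DN map on arbitrary exterior open sets. This is due to Lai, Lin and R\"uland \cite{LLR20} for the Euclidean metric, and to Banerjee and Senapati \cite{BS24} for variable coefficients. The extension to $\sum_kb_k(\p_t-\Delta_g)^{s_k}$ is \cite[Theorem 1.4]{LLY25}, which is the starting point of the present work. All three proofs pass through \eqref{UCP} and Runge approximation.

In the elliptic setting, nonlocal perturbations were recovered in \cite{Cov22}, and local anisotropic terms in \cite{FL24,LL26}. In these works the known part of the operator is fractional and has infinite range. We are not aware of an earlier uniqueness theorem for general kernels with a finite horizon, or for general L\'evy kernels.

\subsubsection{Main results}

We first ask for a substitute for the UCP.

\begin{enumerate}[\textbf{(IP-1)}]
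\item \textit{If the horizon is finite, how far does the vanishing of a solution propagate?}
\end{enumerate}

\begin{assumption}\label{ass2}
The operator $P$ is of the form \eqref{master}, with $0<\delta<\infty$. Moreover, either $T=\infty$, or the longest jumps are instantaneous, that is, $\nu(\{r>r_1,\ \tau>0\})=0$ for some $r_1<\delta$.
\end{assumption}

Some condition of the second kind is necessary for the inverse problem. If every jump takes at least one unit of time, a short measurement sees nothing of the interior.

\begin{theorem}[Continuation principle]\label{thm:cont}
Let Assumption~\ref{ass2} hold, and let $\V$ have range at most $\rho<\delta$. Let $\G\subset\R^n$ be connected and open, and let $N$ be a closed null set. Suppose that $e^{-\lambda t}w\in L^2(\R^n_T)$ for some $\lambda>0$, that $w=0$ for $t\le-T$, and that
\[
(P+\V)w=0\quad\text{in }(\G\setminus N)_T .
\]
If $w=0$ in $B(x_*,R)_T$ for some $x_*\in\G$ and some $R>\delta$, then $w=0$ in $\{x:d(x,\G)<\delta\}_T$.
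\end{theorem}

The conclusion reaches a distance $\delta$ beyond the set on which the equation holds. This gain is what we use to answer the main question.

\begin{enumerate}[\textbf{(IP-2)}]
\item \textit{Does the DN map determine the perturbation when $P$ is not antilocal?}
\end{enumerate}

\begin{theorem}[Finite horizon, partial data]\label{thm:horizon}
Let $n\ge1$, and let Assumption~\ref{ass2} hold. Let $\mathcal O\subset\R^n$ be a connected open set that meets $\Omega$ and contains a point $x_*$ with $d(x_*,\Omega)>\delta$. Put $W=\mathcal O\cap\Omega_e$. If $\V_1,\V_2$ have range at most $\rho<\delta$ and
\begin{equation}\label{data}
\Lambda_{\V_1}f|_{W_T}=\Lambda_{\V_2}f|_{W_T}\quad\text{for all }f\in C_c^\infty(W_T),
\end{equation}
then $\V_1=\V_2$. In particular, these data determine a potential $V\in L^\infty(\Omega_T)$.
\end{theorem}

The set $W$ may be an arbitrarily thin tube of length slightly larger than $\delta$, attached to any point of $\p\Omega$. The horizon may be arbitrarily small compared with $\Omega$. There is no convexity assumption and no geometric assumption on $g$.

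With data on the whole exterior, both isotropy and the finite horizon can be dropped.

\begin{theorem}[Arbitrary L\'evy kernels]\label{thm:levy}
Let $n\ge2$ and $0<T\le\infty$. Let $P$ be given by \eqref{levy}, and assume that $\Pi$ is not concentrated on a line through the origin. If $V_1,V_2\in L^\infty(\Omega_T)$ and $\Lambda_{V_1}=\Lambda_{V_2}$, then $V_1=V_2$.
\end{theorem}

\begin{remark}
The hypothesis on $\Pi$ cannot be omitted. Take $Pu=\p_tu+u-u(\cdot-e,t)$ with $|e|=1$. Let $\Omega$ be convex and contain two disjoint small balls $B$ and $B+e$. Along each chain $x+\mathbb Ze$, the equation reads
\[
u(x+je,\cdot)=\big(\p_t+1+V(x+je)\big)^{-1}u(x+(j-1)e,\cdot).
\]
The DN map sees only the value at the last point of the chain in $\Omega$. For time-independent $V$ the factors commute, so $V=1_B$ and $V=1_{B+e}$ have the same DN map.
\end{remark}

The method also applies to stationary equations. There it recovers a principal part.

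\begin{theorem}[Stationary equations]\label{thm:stat}
Let $n\ge1$, and let $P$ and $W$ be as in one of the following cases.
\begin{enumerate}[\rm(i)]
\item $P=-c\Delta_g+\int_0^\infty(1-C_r)\,\nu(dr)$, where $\nu\ge0$ is absolutely continuous, $\int\min(1,r^2)\,d\nu<\infty$, and the horizon satisfies $0<\delta<\infty$. The set $W$ is as in Theorem~\ref{thm:horizon}.
\item $P=\psi(D)$, where $\psi$ is real and $\Pi\ne0$ is absolutely continuous. The function $\psi$ has no meromorphic extension to $\C^n$ with nonempty polar set, and $W=\Omega_e$.
\end{enumerate}
Let $V_1,V_2\in L^\infty(\Omega)$. Let $A_1,A_2\in L^\infty(\Omega;\R^{n\times n})$ be symmetric, and either both uniformly elliptic or both zero. Assume that the Dirichlet problems for
\[
-\Div(A_j\nabla u)+Pu+V_ju=0\quad\text{in }\Omega,\qquad j=1,2,
\]
are well posed in the energy space, as is the case if $\inf\re V_j>0$. If the maps $C_c^\infty(W)\ni f\mapsto Pu_f|_W$ coincide for $j=1,2$, then $A_1=A_2$ and $V_1=V_2$.
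\end{theorem}

Thus an arbitrarily weak nonlocal term of arbitrarily short range removes the diffeomorphism invariance of the anisotropic Calder\'on problem. It also removes any need for regularity of the coefficients.

\begin{remark}
The condition on $\psi$ in (ii) holds if $\Pi$ has bounded support, and for all stable symbols of order less than two. The excluded class contains local problems in disguise. If $\psi=1-(1+|\xi|^2)^{-1}$, $A_j=0$ and $V>0$, then $v=(1-\Delta)^{-1}u$ solves $-\Delta v+V(1+V)^{-1}v=0$ in $\Omega$. For $n=1$ the data then depend on $V$ only through a $2\times2$ matrix, and uniqueness fails.
\end{remark}

\begin{remark}
Our theorems need larger measurement sets than \cite{GSU20,LLY25}, so they do not contain those results. We also take $P$, including the metric $g$, to be known. Kernels that couple space and time are treated only when the horizon is finite.
\end{remark}

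Several ingredients have antecedents. For radial convolution equations in Euclidean space, uniqueness from a ball larger than the horizon goes back to John \cite{Joh55}; see Volchkov \cite{Vol03} for the general theory. Lemma~\ref{lem:ball} is a Riemannian version of that principle. Removing one layer at a time is familiar from inverse problems on lattices; see \cite{IM15}. The use of differences of complex frequencies in Section~\ref{sec:levyproof} follows Calder\'on \cite{Cal80} and Isakov \cite{Isa91}. The last step in Section~\ref{sec:statproof} is in the spirit of the exterior determination in \cite{CRZ22}.

\subsection{Organization of the article}
Section~\ref{sec:prel} fixes the notation, solves \eqref{ext} and expresses the DN map through the Green operator. Section~\ref{sec:cont} proves Theorem~\ref{thm:cont} and its counterparts for L\'evy operators. The three uniqueness theorems are proved in Section~\ref{sec:IP}.

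\section{Preliminaries}\label{sec:prel}

\subsection{Function spaces}
Integrals in $x$, divergences, distances and balls refer to $g$, which is Euclidean in the case \eqref{levy}. The pairing $\langle u,v\rangle=\int uv$ is bilinear, and $Y^{\tr}$ is the transpose of an operator $Y$. For $\lambda\in\R$ and an open set $U\subset\R^n$, let
\[
X_\lambda(U)=\{u:\ e^{-\lambda t}u\in L^2(U_T)\}.
\]
Its elements are extended by zero outside $U_T$, and its dual is $X_{-\lambda}(U)$. The spatial support $\supp_xu$ is the smallest closed set $K$ such that $u=0$ outside $K_T$. An operator $Y$ on $X_\lambda$ gives the operator $Y^\lambda=e^{-\lambda t}Ye^{\lambda t}$ on $L^2$.

\subsection{The nonlocal parabolic operator}
In both cases $P=p(\p_t)$. For \eqref{levy} we have $p(z)=\Phi(z)+\psi(D)$. For \eqref{master} we have $p(z)=\mathsf p(z,\sqrt{-\Delta_g})$, where
\[
\mathsf p(z,k)=az+ck^2+\int(1-e^{-z\tau}\cos rk)\,d\nu .
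\]
For $z=\lambda+i\sigma$ with $\lambda>0$, this formula gives
\begin{equation}\label{symb}
\begin{gathered}
\re\mathsf p(z,k)\ge\Phi(\lambda),\qquad|\mathsf p(z,k)-\mathsf p(0,k)|\le C(1+|z|),\\
|\mathsf p(z,k)-\Phi(\lambda)|\le C(1+|\sigma|+k^2),
\end{gathered}
\end{equation}
with $C$ independent of $\lambda$. The last bound also holds for $\Phi(z)+\psi(\xi)$, with $k=|\xi|$. Hence, for every $\varphi\in C_c^\infty(\R^n_T)$,
\begin{equation}\label{large}
\sup_{\lambda>0}\|(P^\lambda-\Phi(\lambda))\varphi\|_{L^2(\R^n_T)}<\infty .
\end{equation}
The transpose $P^{\tr}$ is obtained by reversing time and, in the case \eqref{levy}, replacing $\psi(\xi)$ by $\psi(-\xi)$. The latter replaces $\Pi$ by its reflection $\check\Pi$. For $u\in X_\lambda(\R^n)$ we define $Pu$ in $\R^n_T$ by $\langle Pu,\varphi\rangle=\langle u,P^{\tr}\varphi\rangle$.

We use the following known results.
\begin{enumerate}[\rm(F1)]
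\item \emph{Titchmarsh's theorem.} If $v_1,v_2$ are nonzero distributions on $\R$ with supports bounded below, then
\[
\inf\supp(v_1*v_2)=\inf\supp v_1+\inf\supp v_2 .
\]
The same holds with suprema if the supports are bounded above. This follows from \cite[Theorem 4.3.3]{Hor90} by truncation.
\item \emph{Finite speed of propagation.} For $w\in L^2(\R^n)$, the support of $C_rw$ lies within distance $|r|$ of $\supp w$.
\item \emph{Tataru's theorem.} If $w\in L^2(\R^n)$ and $C_rw=0$ in an open set $U$ for all $|r|<R$, then $w=0$ in $\{d(\cdot,U)<R\}$. See \cite{Tat95} and \cite[Theorem 3.16]{KKL01}. The case of $L^2$ data follows by mollifying in $r$.
\end{enumerate}

For $r_0>0$ we separate the jumps longer than $r_0$, writing
\begin{equation}\label{split}
P=P_{r_0}-J,\qquad Ju=\int_{\{r>r_0\}}C_ru(\cdot,t-\tau)\,d\nu\quad\text{or}\quad Ju=(1_{|y|>r_0}\Pi)*u .
\end{equation}
The operator $J$ is bounded on $X_\lambda(\R^n)$ for $\lambda>0$. By (F2), $P_{r_0}u$ vanishes at points whose distance from $\supp_xu$ exceeds $r_0$.

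\subsection{The well-posedness}

\begin{proposition}\label{prop:G}
Let $\V$ be a perturbation. For all large $\lambda$ there is a Green operator $G$ on $X_\lambda(\Omega)$, of norm at most $2/\Phi(\lambda)$, with the following properties.
\begin{enumerate}[\rm(a)]
\item If $F=0$ for $t<t_0$, then so is $GF$, and $GF$ does not change when $\lambda$ is increased.
\item $(P+\V)GF=F$ in $\Omega_T$, and $G\big(1_\Omega(P+\V)\varphi\big)=\varphi$ for $\varphi\in C_c^\infty(\Omega_T)$. The same holds for the transposed operators.
\item $\Phi(\lambda)G^\lambda\to I$ strongly on $L^2(\Omega_T)$ as $\lambda\to\infty$.
\item For two perturbations, $G_1-G_2=-G_2(\V_1-\V_2)G_1$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first construct operators $R(z)$ on $L^2(\Omega)$, holomorphic in $\re z>0$, such that
\begin{equation}\label{R}
\|R(z)\|\le\frac1{\Phi(\re z)},\qquad R(z)1_\Omega p(z)\varphi=R(z)^{\tr}1_\Omega p(z)^{\tr}\varphi=\varphi
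\end{equation}
for all $\varphi\in C_c^\infty(\Omega)$.

In the case \eqref{master}, take the closure of $C_c^\infty(\Omega)$ in the form domain of $p(0)\ge0$. By \eqref{symb}, the form of $p(z)$ is bounded and coercive on this space, and its real part is at least $\Phi(\re z)\|\cdot\|_{L^2}^2$. The Lax--Milgram lemma gives $R(z)=R(z)^{\tr}$ satisfying \eqref{R}.

In the case \eqref{levy}, let $e^{-t\psi_\Omega}$ be the contraction semigroup on $L^2(\Omega)$ of the L\'evy process killed on leaving $\Omega$. By Dynkin's formula, $\psi_\Omega\varphi=1_\Omega\psi(D)\varphi$ for $\varphi\in C_c^\infty(\Omega)$. By Hunt's switching identity \cite[Theorem II.5]{Ber96}, the transposed semigroup is that of the killed dual process. Since $\re\Phi(z)\ge\Phi(\re z)$, the operator $R(z)=(\Phi(z)+\psi_\Omega)^{-1}$ satisfies \eqref{R}.

For $T=\infty$, let $G_0$ multiply the Laplace transform in $t$ by $R(z)$. Then $\|G_0\|\le1/\Phi(\lambda)$ by Plancherel's theorem, and (a) holds by the Paley--Wiener theorem. For $T<\infty$, extend by zero, apply this operator and restrict to $(-T,T)$. Since $G_0$ and $P$ are causal, \eqref{R} gives $G_01_\Omega P\varphi=\varphi$ for $\varphi\in C_c^\infty(\Omega_T)$ in both cases. The same is true for the transposes.

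For $\Phi(\lambda)\ge2\|\V\|$, set
\[
G=(I+G_0\V)^{-1}G_0=G_0(I+\V G_0)^{-1}.
\]
The norm bound and (a) follow from the Neumann series. Property (d) and the second identity in (b), with its transposed version, follow by direct computation. The first identity in (b) is dual to that transposed version.

Finally, (b) and \eqref{large} give
\[
\varphi=G^\lambda1_\Omega(P^\lambda+\V)\varphi=\Phi(\lambda)G^\lambda\varphi+O(1/\Phi(\lambda)).
\]
Since $\|\Phi(\lambda)G^\lambda\|\le2$, property (c) follows by density.
\end{proof}

\subsection{The Dirichlet-to-Neumann map}
The solution of \eqref{ext} is $u_f=f-G(1_\Omega Pf)$. Therefore
\[
\langle\Lambda_\V f,\tilde f\rangle=\langle Pf,\tilde f\rangle-\langle G(1_\Omega Pf),1_\Omega P^{\tr}\tilde f\rangle,\qquad f,\tilde f\in C_c^\infty((\Omega_e)_T).
\]
For two perturbations we write
\[
Q=\V_1-\V_2,\qquad M=G_1-G_2=-G_2QG_1 .
\]
Then \eqref{data} is equivalent to
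\begin{equation}\label{data2}
\langle M(1_\Omega Pf),1_\Omega P^{\tr}\tilde f\rangle=0\quad\text{for all }f,\tilde f\in C_c^\infty(W_T).
\end{equation}
By Proposition~\ref{prop:G}(b), for every $F\in X_\lambda(\Omega)$ and $\tilde F\in X_{-\lambda}(\Omega)$,
\begin{equation}\label{Meq}
(P+\V_2)MF=-QG_1F,\qquad(P+\V_2)^{\tr}M^{\tr}\tilde F=-Q^{\tr}G_1^{\tr}\tilde F\quad\text{in }\Omega_T .
\end{equation}

\section{The continuation principles}\label{sec:cont}

\subsection{Isotropic operators with a finite horizon}

\begin{lemma}\label{lem:ball}
Let $m$ be a finite complex measure on $[0,\delta]$ with $0<\delta\in\supp m$. Let $w\in L^2(\R^n)$ satisfy $d(x_0,\supp w)>\delta$. If $\int C_rw\,m(dr)=0$ in $B(x_0,\eps)$, then $w=0$ in $B(x_0,\delta+\eps)$.
\end{lemma}

\begin{proof}
Take $\eta\in(0,\eps)$ so small that $w=0$ in $B(x_0,\delta+2\eta)$. For $\chi\in C_c^\infty(B(x_0,\eta))$, put $v(s)=\langle C_sw,\chi\rangle$. This function is even, bounded and continuous. By (F2), it vanishes for $|s|\le\delta+\eta$.

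Let $\tilde m$ be the average of $m$ and its reflection. The identity $2C_sC_r=C_{s+r}+C_{s-r}$ and (F2) give
\[
(\tilde m*v)(s)=\Big\langle\int C_rw\,m(dr),\,C_s\chi\Big\rangle=0\quad\text{for }|s|<\eps-\eta .
\]
Write $v=v_++v_-$, where $v_\pm=v1_{\pm s>0}$. Then $\tilde m*v_+$ is supported in $[\eta,\infty)$ and $\tilde m*v_-$ is supported in $(-\infty,-\eta]$. Hence $\tilde m*v_+=0$ on $(-\infty,\eps-\eta)$. Since $\inf\supp\tilde m=-\delta$, (F1) shows that $v_+=0$ on $(-\infty,\delta+\eps-\eta)$.

As $\chi$ is arbitrary, $C_sw=0$ in $B(x_0,\eta)$ for $|s|<\delta+\eps-\eta$. By (F3), $w=0$ in $B(x_0,\delta+\eps-\eta)$. Now let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cont}]
Choose $r_0\in(\rho,\delta)$, with $r_0\ge r_1$ if $T<\infty$, and use the splitting \eqref{split}. Let $K=\supp_xw$ and
\[
Z=\{x\in\G:\ d(x,K)>\delta\}.
\]
This set is open and contains $x_*$. We claim that every $x_0\in Z$ satisfies
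\begin{equation}\label{gain}
d(x_0,K)\ge\delta+\eps,\qquad\eps=\min\{\delta-r_0,\ d(x_0,\R^n\setminus\G)\}.
\end{equation}
Given \eqref{gain}, the set $Z$ is also closed in $\G$. Hence $Z=\G$, which proves the theorem.

Every point of $B(x_0,\eps)$ is at distance greater than $r_0$ from $K$. Thus $P_{r_0}w$ and $\V w$ vanish in $B(x_0,\eps)_T$, and $(P+\V)w=-Jw$ there. The right side is a locally square integrable function. Since $N$ is a null set, we obtain
\[
Jw=0\quad\text{in }B(x_0,\eps)_T .
\]

If $T<\infty$, then $J$ acts separately at each time. Lemma~\ref{lem:ball}, applied to $w(\cdot,t)$ for almost every $t$, gives \eqref{gain}.

If $T=\infty$, let $\widehat w(\cdot,\sigma)$ be the Fourier transform in $t$ of $e^{-\lambda t}w$. For almost every $\sigma$,
\[
\int C_r\widehat w(\cdot,\sigma)\,m_{\lambda+i\sigma}(dr)=0\ \text{ in }B(x_0,\eps),\qquad m_z(dr)=1_{r>r_0}\int_{\tau}e^{-z\tau}\,\nu(dr,d\tau).
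\]
For each $j\ge1$, the function $z\mapsto m_z((\delta-1/j,\delta])$ is holomorphic in $\re z>0$ and positive on the positive real axis. It therefore has at most countably many zeros. Consequently $\delta\in\supp m_{\lambda+i\sigma}$ for almost every $\sigma$. Lemma~\ref{lem:ball}, applied to $\widehat w(\cdot,\sigma)$, gives \eqref{gain}.
\end{proof}

\subsection{L\'evy operators}
For a unit vector $\omega$, the \emph{reach} of $\Pi$ in the direction $\omega$ is
\[
h(\omega)=\sup\{y\cdot\omega:\ y\in\supp\Pi\}.
\]

\begin{lemma}\label{lem:half}
Let $P$ be given by \eqref{levy}, with $0<h(\omega)<\infty$, and let $V\in L^\infty(\Omega_T)$. Suppose that $w\in X_\lambda(\Omega)$ satisfies $(P+V)w=0$ in $(\{x\cdot\omega>\ell_0\}\setminus\p\Omega)_T$. Then $w=0$ where $x\cdot\omega>\ell_0-h(\omega)$.
\end{lemma}

\begin{proof}
Write $h=h(\omega)$, fix $r_0\in(0,h)$ and put $\Pi_0=1_{|y|>r_0}\Pi$. For a function $v$, let $\ell(v)$ be the supremum of $x\cdot\omega$ over its spatial support. We first show that
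\begin{equation}\label{top}
\ell(\Pi_0*v)\ge\ell(v)+h\quad\text{for every compactly supported }0\ne v\in L^2(\R^n).
\end{equation}
Use coordinates $x=(x',s)$ with $s=x\cdot\omega$, and let $\eps\in(0,h-r_0)$. Choose a test function $\theta$ supported in $(\ell(v)-\eps,\infty)$ such that $\int v(\cdot,s)\theta(s)\,ds\not\equiv0$. The Fourier transform of this function of $x'$ is real analytic. It is therefore nonzero at points $\xi'$ arbitrarily close to $0$. By positivity and continuity, we also have
\[
\int_{\{s>h-\eps\}}e^{-ix'\cdot\xi'}\,d\Pi_0\ne0\quad\text{for all small }\xi'.
\]
Fix $\xi'$ with both properties. The partial Fourier transforms of $v$ and $\Pi_0$ at $\xi'$ have supports in $s$ that are bounded above and reach beyond $\ell(v)-\eps$ and $h-\eps$, respectively. Their convolution is the partial Fourier transform of $\Pi_0*v\in L^1$. By (F1), $\ell(\Pi_0*v)\ge\ell(v)+h-2\eps$. This proves \eqref{top}.

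Now suppose that $w\ne0$. Where $x\cdot\omega>\max\{\ell_0,\ell(w)+r_0\}$, we have $(P+V)w=-\Pi_0*w$. This function vanishes there off $\p\Omega$, hence almost everywhere. Applying \eqref{top} at almost every time gives
\[
\ell(w)+h\le\max\{\ell_0,\ell(w)+r_0\}.
\]
Since $r_0<h$, we conclude that $\ell(w)\le\ell_0-h$.
\end{proof}

Kernels of infinite reach are handled by complex analysis. Let
\[
\mathcal N=\{v\in L^2(\Omega):\ \psi(D)v=0\text{ in }\Omega_e\}.
\]
The polar set of a meromorphic function on $\C^n$ is the set of points near which it is not holomorphic. It is either empty or an analytic hypersurface. For the basic properties of analytic sets we refer to \cite{Chi89}.

\begin{lemma}\label{lem:polar}
Suppose that $\mathcal N\ne\{0\}$. Then $\psi$ extends meromorphically to $\C^n$, and its polar set $\Sigma$ has the following properties.
\begin{enumerate}[\rm(a)]
\item $\widehat v=0$ on $\Sigma$ for every $v\in\mathcal N$.
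\item If $\Sigma=\emptyset$, then $\supp\Pi$ is bounded.
\item If $\Sigma-\Sigma$ has empty interior, there is a unit vector $e\in\R^n$ such that $h(\omega)<\infty$ for all $\omega\perp e$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $0\ne v\in\mathcal N$, the distribution $v_1=\psi(D)v$ is supported in $\overline\Omega$. Hence $\psi=\widehat v_1/\widehat v$ is a quotient of entire functions. The extension does not depend on $v$, and it is holomorphic wherever $\widehat v\ne0$. This proves (a).

Fix such a $v$, and let $\overline\Omega\subset B(0,R)$. We claim that $h(\omega)\le2R$ whenever the complex line $\xi+\C\omega$ misses $\Sigma$ for a dense set of $\xi\in\R^n$.

Take such a $\xi$ with $\widehat v(\xi)\ne0$. The function $z\mapsto\psi(\xi+z\omega)$ is entire and is a quotient of two entire functions of exponential type. By Lindel\"of's theorem \cite[Chapter I]{Lev64}, it is itself of exponential type. It grows at most quadratically on $\R$. By the Paley--Wiener--Schwartz theorem, it is the Fourier transform of a compactly supported distribution $\Theta_\xi$ on $\R$.

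The functions $\widehat v(\xi+z\omega)$ and $\widehat v_1(\xi+z\omega)$ are Fourier transforms of distributions supported in $[-R,R]$, and the first is nonzero. By (F1), $\supp\Theta_\xi\subset[-2R,2R]$. Let $\xi\to0$. It follows that the inverse Fourier transform of $z\mapsto\psi(z\omega)$ is supported in $[-2R,2R]$. Away from the origin, this distribution is minus the image of $\Pi$ under $y\mapsto y\cdot\omega$. This proves the claim, and (b) follows.

For (c), we may assume that $\Sigma\ne\emptyset$. Suppose that two regular points of $\Sigma$ have different tangent hyperplanes. Then $(\zeta,\zeta')\mapsto\zeta-\zeta'$ is a submersion from $\Sigma\times\Sigma$ near that pair, and $\Sigma-\Sigma$ has an interior point. This is excluded, so all regular points have the same tangent hyperplane $H$.

Since $\psi(-\bar\zeta)=\overline{\psi(\zeta)}$, we have $-\overline\Sigma=\Sigma$, where the bar denotes complex conjugation. Thus $\overline H=H$, and $H=\{\zeta\cdot e=0\}$ for a real unit vector $e$. The function $\zeta\cdot e$ is constant on each of the countably many irreducible components of $\Sigma$. Hence, for $\omega\perp e$, the line $\xi+\C\omega$ misses $\Sigma$ for almost every real $\xi$. The claim now gives (c).
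\end{proof}

\section{Inverse problems and proof of main results}\label{sec:IP}

\subsection{Moving the measurements into the domain}
Assume \eqref{data} for an open set $W\subset\Omega_e$. Let $S\subset\overline\Omega$ be the \emph{support} of $Q$. By this we mean the complement of the union of all open sets $U\subset\R^n$ with $1_UQ=Q1_U=0$.

We say that $P$ \emph{reaches} an open set $U\subset\Omega$ if, for all large $\lambda$, every $w\in X_\lambda(\Omega)$ with
\begin{equation}\label{reach}
Pw=0\ \text{ in }W_T,\qquad(P+\V_2)w=0\ \text{ in }(\Omega\setminus S)_T
\end{equation}
vanishes in $U_T$. The definition for $P^{\tr}$ is the same, with $\V_2^{\tr}$ and $X_{-\lambda}(\Omega)$. The next lemma takes the place of Runge approximation.

\begin{lemma}\label{lem:move}
\leavevmode
\begin{enumerate}[\rm(a)]
\item If $P$ reaches $U$, then $M(1_\Omega Pf)=0$ in $U_T$ for all $f\in C_c^\infty(W_T)$.
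\item If both $P$ and $P^{\tr}$ reach $U$, then $1_UM1_U=0$ and $1_UQ1_U=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $w=M(1_\Omega Pf)$ satisfies the first equation in \eqref{reach} by \eqref{data2}. It satisfies the second by \eqref{Meq}. This proves (a).

For (b), let $\tilde F\in X_{-\lambda}(U)$ and $\tilde w=M^{\tr}\tilde F$. By (a), for all $f\in C_c^\infty(W_T)$,
\[
\langle f,P^{\tr}\tilde w\rangle=\langle M(1_\Omega Pf),\tilde F\rangle=0 .
\]
Together with \eqref{Meq}, this is the transposed version of \eqref{reach}. Hence $\tilde w=0$ in $U_T$, which means that $1_UM1_U=0$. Consequently, for all large $\lambda$,
\[
1_U\big(\Phi(\lambda)G_2^\lambda\big)\,Q\,\big(\Phi(\lambda)G_1^\lambda\big)1_U=0 .
\]
By Proposition~\ref{prop:G}(c), the left side tends strongly to $1_UQ1_U$.
\end{proof}

\subsection{Global uniqueness for a finite horizon}

\begin{proof}[Proof of Theorem~\ref{thm:horizon}]
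The set $\mathcal O\cup\Omega$ is open and connected. Let $\G$ be the connected component of $(\mathcal O\cup\Omega)\setminus S$ that contains $x_*$, and put
\[
U=\{x\in\Omega:\ d(x,\G)<\delta\}.
\]
A function $w\in X_\lambda(\Omega)$ satisfying \eqref{reach} solves $(P+\V_2)w=0$ in $(\G\setminus\p\Omega)_T$. It also vanishes in a ball about $x_*$ of radius greater than $\delta$. By Theorem~\ref{thm:cont} with $N=\p\Omega$, the operator $P$ reaches $U$. Reversing time shows that $P^{\tr}$ does too. Lemma~\ref{lem:move} gives $1_UQ1_U=0$.

Let $x\in\overline\G$ and $B=B(x,(\delta-\rho)/2)$. We have $B(x,\delta)\cap\Omega\subset U$, and $Q$ has range at most $\rho$. Therefore
\[
Q1_B=1_UQ1_U1_B=0,\qquad1_BQ=1_B1_UQ1_U=0 .
\]
Thus $\overline\G$ does not meet $S$. It follows that $\G$ is closed in $\mathcal O\cup\Omega$, so $\G=\mathcal O\cup\Omega$. Hence $U=\Omega$ and $Q=0$.
\end{proof}

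\subsection{Global uniqueness for arbitrary L\'evy kernels}\label{sec:levyproof}

\begin{proof}[Proof of Theorem~\ref{thm:levy}]
Here $W=\Omega_e$ and $Q=q:=V_1-V_2$. Suppose that $q\ne0$. For a unit vector $\omega$ and $\eps>0$, let
\[
U(\omega,\eps)=\Big\{x\in\Omega:\ x\cdot\omega>\max_{x'\in S}x'\cdot\omega-\eps\Big\}.
\]
Since $S=\supp_xq$, we have
\begin{equation}\label{nonzero}
q\not\equiv0\quad\text{in }U(\omega,\eps)_T\quad\text{for all }\omega\text{ and }\eps .
\end{equation}
By Lemma~\ref{lem:half}, $P$ reaches $U(\omega,h(\omega))$ if $0<h(\omega)<\infty$. Likewise, $P^{\tr}$ reaches $U(\omega,h(-\omega))$ if $0<h(-\omega)<\infty$. We distinguish three cases.

\smallskip
\emph{Case 1: $\supp\Pi$ is bounded.} The support contains two linearly independent vectors. Hence there is $\omega$ with $\eps:=\min\{h(\omega),h(-\omega)\}>0$. By Lemma~\ref{lem:move}(b), $q=0$ in $U(\omega,\eps)_T$. This contradicts \eqref{nonzero}.

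\smallskip
In the remaining cases $\supp\Pi$ is unbounded, and we begin with two observations.

For $x\in\Omega$, choose $y\in\supp\Pi$ with $x-y\in\Omega_e$. Choose also $0\le f_0\in C_c^\infty(\Omega_e)$ with $f_0(x-y)>0$. Then $\Pi*f_0>0$ near $x$. In other words,
\begin{equation}\label{cover}
\text{the sets }\{\Pi*f_0\ne0\},\ f_0\in C_c^\infty(\Omega_e),\text{ cover }\Omega .
\end{equation}

Next, take $f=e^{\lambda t}\theta(t)f_0(x)$, with $\theta\in C_c^\infty(-T,T)$ and $f_0\in C_c^\infty(\Omega_e)$. In $\Omega_T$ we have $Pf=-e^{\lambda t}\theta\,\Pi*f_0$. Proposition~\ref{prop:G}(c) and (d) give
\begin{equation}\label{limit}
\Phi(\lambda)^2e^{-\lambda t}M(1_\Omega Pf)\longrightarrow\theta\,q\,(\Pi*f_0)\quad\text{in }L^2(\Omega_T)\quad\text{as }\lambda\to\infty .
\end{equation}

\smallskip
\emph{Case 2: $\supp\Pi$ is unbounded, and $0<h(\omega)<\infty$ for some $\omega$.} By Lemma~\ref{lem:move}(a), the left side of \eqref{limit} vanishes in $U(\omega,h(\omega))_T$. By \eqref{cover}, so does $q$. This again contradicts \eqref{nonzero}.

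\smallskip
\emph{Case 3: $\supp\Pi$ is unbounded, and there is no such $\omega$.} Insert $f$ as above and $\tilde f=e^{-\lambda t}\tilde\theta(t)\tilde f_0(x)$ into \eqref{data2}, and use \eqref{limit}. Since $\theta$ and $\tilde\theta$ are arbitrary, we obtain, for almost every $t$,
\begin{equation}\label{lin}
\int_\Omega q(x,t)\,(\Pi*f_0)(x)\,(\check\Pi*\tilde f_0)(x)\,dx=0\quad\text{for all }f_0,\tilde f_0\in C_c^\infty(\Omega_e).
\end{equation}
The exceptional set of times can be chosen independent of $f_0$ and $\tilde f_0$, because $L^2(\Omega)$ is separable. Fix $t$ such that \eqref{lin} holds and $q_t:=q(\cdot,t)\ne0$.

Identity \eqref{lin} says that $q_t\,(\Pi*f_0)\in\mathcal N$ for every $f_0$. By \eqref{cover}, one of these functions is nonzero. Thus Lemma~\ref{lem:polar} applies, and part (a) gives, for each $\zeta\in\Sigma$,
\[
\int_\Omega q_te^{-ix\cdot\zeta}\,(\Pi*f_0)\,dx=0\quad\text{for all }f_0\in C_c^\infty(\Omega_e).
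\]
This means that $\psi(-D)(q_te^{-ix\cdot\zeta})=0$ in $\Omega_e$. The polar set of $\psi(-\,\cdot)$ is $-\Sigma$. Applying Lemma~\ref{lem:polar}(a) to this reflected symbol, we find
\[
\widehat{q_t}(\zeta-\zeta')=0\quad\text{for all }\zeta,\zeta'\in\Sigma .
\]
The function $\widehat{q_t}$ is entire and nonzero, so $\Sigma-\Sigma$ has empty interior. Let $e$ be given by Lemma~\ref{lem:polar}(c). Since $\Pi$ is not concentrated on $\R e$, some $\omega\perp e$ satisfies $h(\omega)>0$. For this direction $0<h(\omega)<\infty$, contrary to the assumption of Case 3.

\smallskip
Each case leads to a contradiction, so $q=0$.
\end{proof}

\subsection{Global uniqueness for stationary equations}\label{sec:statproof}

We first make the forward problem precise. In both cases of Theorem~\ref{thm:stat}, $P$ is a real nonnegative self-adjoint operator. Put
\[
\langle\V_ju,v\rangle=\int_\Omega(A_j\nabla u\cdot\nabla v+V_juv).
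\]
The energy space $\E$ is the closure of $C_c^\infty(\Omega)$ in the norm
\[
\|u\|_{L^2}+\|P^{1/2}u\|_{L^2}+\|A_j^{1/2}\nabla u\|_{L^2}.
\]
It does not depend on $j$, and it equals $H^1_0(\Omega)$ if $A_j\ne0$. Well-posedness means that $P+\V_j:\E\to\E^*$ has a bounded inverse $G_j$. We have $G_j^{\tr}=G_j$ and $u_f=f-G_j(1_\Omega Pf)$. The formula $M=-G_2QG_1$ and the identities \eqref{data2} and \eqref{Meq} hold with the variable $t$ deleted. Now $S$ is the support of the pair $(A_1-A_2,V_1-V_2)$. We say that $P$ reaches $U$ if every $w\in\E$ satisfying the stationary form of \eqref{reach} vanishes in $U$.

\begin{lemma}\label{lem:stat}
Under the hypotheses of Theorem~\ref{thm:stat}, if $P$ reaches $U$, then $A_1=A_2$ and $V_1=V_2$ in $U$.
\end{lemma}

\begin{proof}
Say that $F\in\E^*$ is \emph{carried by} $U$ if it annihilates every $w\in\E$ that vanishes in $U$. As in Lemma~\ref{lem:move}(a), $M(1_\Omega Pf)=0$ in $U$ for $f\in C_c^\infty(W)$. If $\tilde F$ is carried by $U$, it follows from $M^{\tr}=M$ that $M\tilde F$ satisfies \eqref{reach}. Hence $M\tilde F=0$ in $U$, and
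\begin{equation}\label{carried}
\langle QG_1F,G_2\tilde F\rangle=0\quad\text{whenever }F\text{ and }\tilde F\text{ are carried by }U .
\end{equation}

Let $\chi\in C_c^\infty(U)$ and $0\ne\xi\in\R^n$, and put $\varphi_k=\chi e^{ik\xi\cdot x}$. Use \eqref{split} with $r_0<d(\supp\chi,\R^n\setminus U)$. The operator $1_\Omega J$ is compact on $L^2$. Indeed, $J$ is a function of $\sqrt{-\Delta_g}$, or of $D$, which tends to zero at infinity by the Riemann--Lebesgue lemma, and Rellich's theorem applies. Since $\varphi_k\rightharpoonup0$, we get $1_\Omega J\varphi_k\to0$ in $L^2$.

The functional $F_k=1_UP\varphi_k+\V_1\varphi_k$ is carried by $U$, and
\[
F_k=(P+\V_1)\varphi_k+1_{\Omega\setminus U}J\varphi_k\quad\text{in }\E^* .
\]
Thus $G_1F_k=\varphi_k+e_k$ with $e_k\to0$ in $\E$. In the same way we find $\tilde F_k$, carried by $U$, such that $G_2\tilde F_k=\bar\varphi_k+\tilde e_k$ with $\tilde e_k\to0$ in $\E$. By \eqref{carried},
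\begin{equation}\label{osc}
\langle Q(\varphi_k+e_k),\bar\varphi_k+\tilde e_k\rangle=0 .
\end{equation}
If $A_j\ne0$, divide by $k^2$ and let $k\to\infty$. This gives
\[
\int_U\big((A_1-A_2)\xi\cdot\xi\big)|\chi|^2=0 ,
\]
and hence $A_1=A_2$ in $U$ by polarization in $\chi$ and $\xi$. The second order part of \eqref{osc} therefore reduces to $\int(A_1-A_2)\nabla e_k\cdot\nabla\tilde e_k$, which tends to zero. Letting $k\to\infty$ in \eqref{osc} now gives $\int_U(V_1-V_2)|\chi|^2=0$. Thus $V_1=V_2$ in $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stat}]
The proofs of Theorem~\ref{thm:cont} and Lemma~\ref{lem:half} use the perturbation only through the fact that it vanishes on $w$ away from the support of $w$. They therefore apply, with $t$ deleted, to the local operator $\V_2$ and to $w\in\E$.

In case (i), define $\G$ and $U$ as in the proof of Theorem~\ref{thm:horizon}. Then $P$ reaches $U$, and Lemma~\ref{lem:stat} shows that the coefficients agree in $U$. Hence $\overline\G\cap S=\emptyset$. As before, $\G=\mathcal O\cup\Omega$ and $U=\Omega$.

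In case (ii), suppose first that $\mathcal N=\{0\}$. Then $P$ reaches $\Omega$, and Lemma~\ref{lem:stat} finishes the proof. Otherwise $\psi$ is meromorphic by Lemma~\ref{lem:polar}, and its polar set is empty by hypothesis. By Lemma~\ref{lem:polar}(b), $\supp\Pi$ is bounded. Since $\Pi\ne0$, some direction satisfies $0<h(\omega)<\infty$. If $S$ were nonempty, $P$ would reach $U(\omega,h(\omega))$ by Lemma~\ref{lem:half}. The coefficients would then agree in this set by Lemma~\ref{lem:stat}, contradicting the definition of $S$. Hence $S=\emptyset$.
\end{proof}

\end{document}
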